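\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\hex}{h_{\textit{ex}}}
\newcommand{\logep}{\lvert\ln\eps\rvert}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\tj}{\tilde\jmath}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\begin{document}
\title[Vortex annihilation and the surface barrier]{Sharp annihilation times and the surface barrier in the Ginzburg-Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
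We consider the Gor'kov-\'Eliashberg flow for applied fields $\logep\lesssim\hex\ll1/\eps$. We compute the energy barrier around the Meissner state up to $o(1)$, and prove that solutions starting inside it lose their vortices for good, by a time that is asymptotically sharp. We also derive the law of motion for vortices near the boundary and for short dipoles. This gives their exact lifetimes, and the distance beyond which a boundary vortex escapes annihilation.
\end{abstract}
\maketitle

\section{Introduction.}

A type-II superconductor can stay free of vortices long after they have become energetically favorable. Our subject is the barrier responsible for this, and the fate of vortices on either side of it. Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. The Ginzburg-Landau energy of an order parameter $u$ and a magnetic potential $A$ is
\[
G_\eps(u,A)=\int_\Omega\Big(\frac12|\nabla_Au|^2+\frac12|h-\hex|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)\,dx ,
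\]
where $\nabla_A=\nabla-iA$, $h=\curl A$, and $\hex$ is the applied field. Let $\xi_m$ solve
\[
-\Delta\xi_m+\xi_m+1=0\ \text{ in }\Omega,\qquad \xi_m=0\ \text{ on }\partial\Omega ,
\]
and put $\nabla^\perp=(-\partial_2,\partial_1)$. The vortex free, or Meissner, state is approximately $(1,\hex\nabla^\perp\xi_m)$, a configuration whose energy we denote by $G_m$. The Meissner state stops being the global minimizer when $\hex$ is of order $\logep$, but remains stable up to fields of order $1/\eps$. See \cite{Ser99,BCM}, and \cite{DR,Rom} for recent extensions.

The dynamics are given by the Gor'kov-\'Eliashberg system
\begin{equation}\label{e:GE}
\begin{gathered}
\partial_\Phi u=\nabla_A^2u+\eps^{-2}u(1-|u|^2),\qquad E=\nabla^\perp h+j\qquad\text{in }\Omega,\\
\nu\cdot\nabla_Au=\nu\cdot E=0,\qquad h=\hex\qquad\text{on }\partial\Omega .
\end{gathered}
\end{equation}
Here $\partial_\Phi=\partial_t-i\Phi$, $E=\partial_tA-\nabla\Phi$, $j=(iu,\nabla_Au)$, and $(\cdot,\cdot)$ is the real inner product on $\mathbb C$. Solutions satisfy
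\begin{equation}\label{e:law}
\frac d{dt}G_\eps=-D,\qquad D=\int_\Omega\big(|\partial_\Phi u|^2+|E|^2\big)\,dx .
\end{equation}

Bean and Livingston \cite{BL} observed that a vortex near $\partial\Omega$ is pulled outward by its image and pushed inward by the Meissner current. The resulting barrier has been computed numerically in \cite{BMRB}. Iyer and Spirn \cite{IS} formally derived an ODE for such a vortex at distance $\eps^\alpha$ from $\partial\Omega$, and built a model of nucleation on it. Their rigorous result \cite[Theorem~2.1]{IS} concerns fields $C_1\logep\le\hex\le C_2\exp(\logep^{1/2})$, and data with small Jacobian and energy at most $G_m+\pi(1-\alpha)\logep+C$. It produces one instant, of size roughly $\eps^{2\alpha}$, at which there are no vortices. Whether the vortex free state persists afterwards was left open there.

Motion laws for vortices at distances of order one from each other and from $\partial\Omega$ are due to Lin \cite{Lin} and Jerrard and Soner \cite{JS98} without magnetic field, and to Spirn \cite{Sp} and Sandier and Serfaty \cite{SS04} for \eqref{e:GE}. Collisions have been analyzed without magnetic field by Bethuel, Orlandi and Smets \cite{BOS} and by Serfaty \cite{Ser07}. These works do not treat the regime in which the image and a strong Meissner current compete.

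We treat all fields $\logep\lesssim\hex\ll1/\eps$, and all distances $\eps\ll\ell\lesssim1/\hex$. We prove the following.
\begin{enumerate}
\item Below the barrier there are two alternatives. Either the vortices disappear by an explicit, optimal time and the solution converges exponentially to the Meissner state, or the solution is never free of vortices (Theorem~\ref{t:main}). This answers the persistence question of \cite{IS} (Corollary~\ref{c:IS}) and gives the height of the barrier (Corollary~\ref{c:barrier}).
\item Vortices at scale $\ell$ obey an explicit ODE (Theorem~\ref{t:ODE}). For one boundary vortex it is the ODE of \cite{IS}, with a corrected mobility.
\item The lifetime of a boundary vortex or an interior dipole is the collision time of this ODE (Theorem~\ref{t:life}).
\end{enumerate}
The idea of bounding collision times through a lower bound on $D$, obtained from Pohozaev identities, is Serfaty's \cite{Ser07}; see also \cite{SS04}. Our derivation of the ODE uses the local energy method of \cite{Lin,JS98,Sp}.

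\subsection*{Plan of this paper}
Section~\ref{s:results} contains the statements, and Section~\ref{s:energy} the static estimates. Theorem~\ref{t:main} and its corollaries are proved in Section~\ref{s:ann}, and Theorems~\ref{t:ODE} and~\ref{t:life} in Section~\ref{s:dyn}. Two constructions are deferred to Appendix~\ref{s:app}.

\section{Main Results.}\label{s:results}

All statements concern families indexed by $\eps\to0$. We assume throughout that
\begin{equation}\label{e:field}
\hex\ge C_1\logep\quad\text{for some }C_1>0,\qquad\eps\hex\to0 .
\end{equation}
Initial data lie in $H^1\times H^1$ and satisfy $|u|\le1$. In the gauge $\Phi=\nabla\cdot A$, $A\cdot\nu=0$, the system \eqref{e:GE} is semilinear parabolic. Its solution is global, continuous in $H^1\times H^1$, smooth for $t>0$, and satisfies $|u|\le1$ (see \cite{Du,FKT}). We write $\dist(x)$ for the distance from $x$ to $\partial\Omega$, and $\|\cdot\|_p$ for $L^p$ norms.

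\subsection{The Surface Barrier and Annihilation Times}
For large fields $G_m$ is not an accurate enough reference energy, so we use the exact Meissner solution $(f,Q)$, where $Q=f^{-2}\nabla^\perp\xi$. It is constructed in Lemma~\ref{l:Meissner}, with $0<f\le1$ and
\begin{equation}\label{e:Mest}
\|1-f\|_{W^{1,4}}+\|\xi/\hex-\xi_m\|_{W^{2,4}}\le C\eps^2\hex^2 .
\end{equation}
Given $(u,A)$, write $u=fv$, $A=Q+B$, $b=\curl B$ and $j_B(v)=(iv,\nabla_Bv)$. Define the relative energy, the free energy and the vorticity by
\begin{gather*}
\G=G_\eps(u,A)-G_\eps(f,Q),\qquad F=\int_\Omega\Big(e_F+\frac{b^2}2\Big),\qquad \mu=\curl j_B(v)+b,\\
\text{where}\quad e_F=\frac{f^2}2|\nabla_Bv|^2+\frac{f^4}{4\eps^2}(1-|v|^2)^2 .
\end{gather*}
Note that $F=0$ exactly when $(u,A)$ is gauge equivalent to $(f,Q)$. We measure vorticity in the norm
\[
\|m\|=\sup\Big\{\int\zeta\,dm:\ |\nabla\zeta|\le1,\ \zeta=0\text{ on }\partial\Omega\Big\},
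\]
and write $\|m\|_O$ when $\Omega$ is replaced by an open set $O$.

Let $\lambda=2\partial_\nu\xi_m>0$ on $\partial\Omega$, and let $\lambda_*=\max\lambda$. Let $\gamma=\lim_{N\to\infty}(I_N-\pi\ln N)$ be the core energy of \cite{BBH}. Here $I_N$ is the minimum of $\int_{B_N}\frac12|\nabla w|^2+\frac14(1-|w|^2)^2$ subject to $w=x/|x|$ on $\partial B_N$. Set
\[
\ell_c=\frac1{\lambda_*\hex},\qquad W(r)=\pi\ln\frac{2r}\eps+\gamma-\frac{\pi r}{\ell_c},\qquad F_c=\pi\ln\frac{2\ell_c}\eps+\gamma .
\]
Thus $W(r)$ is the Bean-Livingston energy of a vortex at distance $r$ from the most favorable boundary point. It increases up to $r=\ell_c$, and $W(\ell_c)=F_c-\pi$.

We say that solutions \emph{relax by time $t_\eps$} if $\sup_{t\ge t_\eps}\|1-|u(t)|\|_\infty\to0$ and, for small $\eps$,
\[
\tfrac12F(t)\le\G(t)\le\G(0)\,e^{-c(t-t_\eps)}\qquad\text{for all }t\ge t_\eps ,
\]
where $c>0$ depends only on $\Omega$.

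\begin{theorem}\label{t:main}
Fix $q\in(0,1)$. Let $\eps\ll\ell\le q\ell_c$, and suppose $\G(0)\le W(\ell)$.
\begin{enumerate}[(i)]
\item If $F(0)\le F_c$, then for every $\delta>0$ the solutions relax by time $(1+\delta)T(\ell)$, where
\[
T(\ell)=\ln\frac\ell\eps\int_0^\ell\frac{r\,dr}{1-r/\ell_c} .
\]
\item If $F(0)>F_c$ and $\eps$ is small, then $F(t)>F_c$ and $\min|u(t)|<\frac12$ for all $t>0$.
\end{enumerate}
\end{theorem}

The factor $1+\delta$ cannot be replaced by any constant less than $1$ (Remark~\ref{r:sharp}). The next result specializes to the setting of \cite{IS}. Each of the two alternative hypotheses made there on the Jacobian $J(u)=\det\nabla u$ implies the one below.

\begin{corollary}\label{c:IS}
Let $\hex\le C_2\exp(\logep^{1/2})$, $\alpha\in(0,1)$ and $\beta\in(0,1]$. Suppose that the initial data, in the Coulomb gauge, satisfy
\[
G_\eps\le G_m+\pi(1-\alpha)\logep+C_0,\qquad\|J(u)\|_{(C_0^{0,\beta})^*}=o(\logep/\hex).
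\]
Then for every $\delta>0$ the solutions relax by time
\[
(1+\delta)\,\frac{1-\alpha}8\,e^{2(C_0-\gamma)/\pi}\,\eps^{2\alpha}\logep .
\]
\end{corollary}

Call the set of data for which $F(t)\to0$ as $t\to\infty$ the \emph{Meissner basin}.

\begin{corollary}\label{c:barrier}
Consider continuous paths of initial data that join $(f,Q)$ to the complement of the Meissner basin. The infimum over these paths of $\max\G$ equals
\[
\pi\ln\frac{2}{\lambda_*\eps\hex}-\pi+\gamma+o(1).
\]
\end{corollary}

\subsection{Dynamics of Boundary Vortices and Dipoles}
Fix $x_0\in\overline\Omega$. If $x_0\in\partial\Omega$, choose axes so that the inner normal at $x_0$ is $e_2$, and let $\Pi$ be the upper half plane. Otherwise let $\Pi=\R^2$. Suppose that
\[
\eps\ll\ell,\qquad\ell\hex\to\kappa\in[0,\infty),\qquad\text{and put}\quad L=\ln(\ell/\eps).
\]
For distinct points $a_1,\dots,a_n\in\Pi$ and degrees $d_i=\pm1$, let $\mu_a=2\pi\sum d_i\delta_{x_0+\ell a_i}$ and
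\[
V_i(a)=2d_i\Big(\sum_{k\ne i}d_k\frac{a_i-a_k}{|a_i-a_k|^2}-\sum_kd_k\frac{a_i-\bar a_k}{|a_i-\bar a_k|^2}-\kappa\nabla\xi_m(x_0)\Big).
\]
Here $\bar a_k$ is the reflection of $a_k$ in $\partial\Pi$, and the second sum is omitted when $\Pi=\R^2$.

\begin{theorem}\label{t:ODE}
Let $n\ge1$, and assume $\sum d_i=0$ if $x_0\in\Omega$. Suppose that
\[
\|\mu(0)-\mu_{a^0}\|=o(\ell),\qquad\G(0)\le\pi nL+C .
\]
Let $a(s)$, $0\le s<s_*$, be the maximal solution of $\dot a_i=V_i(a)$ with $a(0)=a^0$. Then for each $s_0<s_*$,
\[
\sup_{0\le s\le s_0}\|\mu(s\ell^2L)-\mu_{a(s)}\|=o(\ell).
\]
Moreover, for small $\eps$, $u(t)$ has a zero whenever $0<t\le s_0\ell^2L$.
\end{theorem}

For one positive vortex at distance $r$ from $x_0\in\partial\Omega$, the ODE in the original variables reads
\begin{equation}\label{e:BL}
\ln(\ell/\eps)\,\dot r=\lambda(x_0)\hex-1/r .
\end{equation}

\begin{theorem}\label{t:life}
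Make the assumptions of Theorem~\ref{t:ODE}, and let $\delta>0$.
\begin{enumerate}[(i)]
\item Let $x_0\in\partial\Omega$, $n=d_1=1$, $a^0=e_2$ and $k=\kappa\lambda(x_0)$. If $k<1$, then $s_*=\int_0^1r(1-kr)^{-1}dr$, and the solutions relax by time $(s_*+\delta)\ell^2L$. If $k>1$ and $\eps$ is small, then $\min|u(t)|<\frac12$ for all $t>0$.
\item Let $x_0\in\Omega$, $n=2$ and $d_1=-d_2$. If $s_*<\infty$, then the solutions relax by time $(s_*+\delta)\ell^2L$. When $\kappa=0$ we have $s_*=|a_1^0-a_2^0|^2/8$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:sharp}
Lemma~\ref{l:test} provides a vortex at distance $(1-\delta)\ell$ from a maximum point of $\lambda$ that satisfies the hypotheses of Theorem~\ref{t:main}(i). By Theorem~\ref{t:ODE} it survives until time $(1-\delta)T((1-\delta)\ell)$. So the time $T(\ell)$ is optimal.
\end{remark}

\begin{remark}
Let $\ell=\eps^\alpha\ll1/\hex$. Then \eqref{e:BL} is the ODE (2.1) of \cite{IS} with $\logep$ replaced by $(1-\alpha)\logep$, and the vortex lives for a time $(\frac{1-\alpha}2+o(1))\eps^{2\alpha}\logep$. The data of Lemma~\ref{l:test} satisfy the hypotheses of \cite[Theorem~2.1]{IS}, by \eqref{e:compare} below. Hence the interval $(\eps^{2\alpha}/2,\eps^{2\alpha})$ stated there is too early by a logarithm. The underlying \cite[Proposition~4.1]{IS}, which concerns times of order $\eps^\delta$ with $\delta<2\alpha$, is consistent with our results. Note also that a dipole of separation $\eps^\alpha$ costs $2\pi(1-\alpha)\logep$, twice the energy allowed in \cite{IS}.
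\end{remark}

We do not follow an escaping vortex all the way into the bulk, or continue the ODE past general collisions. Nor do we address the conjecture of \cite{IS} on the stochastically forced system.

\section{Energy Estimates Near the Boundary.}\label{s:energy}

We start by splitting the energy, in the manner of \cite{LM,Ser99,DR}. Since $(f,Q)$ is an exact solution, there is no remainder:
\begin{equation}\label{e:split}
\G=F+\int_\Omega\xi\mu .
\end{equation}
Indeed, $h-\hex=\xi+b$ and
\[
|\nabla_Au|^2=f^2|\nabla_Bv|^2+\nabla f\cdot\nabla(f|v|^2)+f^2|Q|^2|v|^2-2\nabla^\perp\xi\cdot j_B(v).
\]
Test the equation for $f$ in \eqref{e:Meq} with $f(|v|^2-1)$. The terms linear in $1-|v|^2$ then cancel, and integrating the last term by parts gives \eqref{e:split}.

The function $|\nabla\xi_m|^2$ is subharmonic, so $\lambda_*=2\|\nabla\xi_m\|_\infty$. Thus \eqref{e:Mest} gives
\begin{equation}\label{e:work}
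|\G-F|\le(1+o(1))\,\|\mu\|/(2\ell_c).
\end{equation}
If $|u|\ge\frac12$, then $\mu=\curl\big((1-|v|^{-2})j_B(v)\big)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{e:novortex}
\|\mu\|\le C\eps F\quad\text{and}\quad|\G-F|\le C\eps\hex F\qquad\text{if }|u|\ge\tfrac12 .
\end{equation}

For a scale $\ell\gg\eps$ we always write $L=\ln(\ell/\eps)$. If $\ell\hex$ is bounded, then \eqref{e:field} implies
\begin{equation}\label{e:scales}
\ell L\le C,\qquad\eps\hex\le Ce^{-L}.
\end{equation}
In this case, if $F=O(L)$, replacing $f$ by $1$ changes $F$ by $o(1)$.

We need to let the point $x_0$ vary. A \emph{frame} is a family of centers $x_\eps\to x_0$ of one of two kinds. Either $x_\eps\in\partial\Omega$, the axes are rotated so that the inner normal is $e_2$, and $\Pi$ is the upper half plane; or $\dist(x_\eps)/\ell\to\infty$ and $\Pi=\R^2$. We define $\mu_a$ with $x_\eps$ in place of $x_0$. In the \emph{rescaled variable} $y=(x-x_\eps)/\ell$ the domain is $\Omega_\ell$, and $\eps$ becomes $e^{-L}$. Potentials and currents are multiplied by $\ell$, while $h$, $b$, $\mu$, $\partial_\Phi u$ and energy densities are multiplied by $\ell^2$. We keep the same letters for these, but $F$, $\G$, $D$ and $\|\cdot\|$ always refer to the original variables.

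\begin{lemma}\label{l:balls}
Let $O$ be $\Omega$ or a fixed smooth subdomain, and let $F(O)$ be the free energy in $O$. If $\eps\ll\ell\le1$ and $F(O)\le KL$, then there is a measure $\hat\mu=2\pi\sum d_k\delta_{z_k}$, with each $d_k$ the degree of $v$ on a circle around $z_k$, such that
\[
(\pi-o(1))L\sum|d_k|\le F(O),\qquad\|\mu-\hat\mu\|_O\le C\ell L^{-3}.
\]
\end{lemma}

\begin{proof}
We recall \cite[Theorems~4.1 and~6.1]{SS07}. Let $F_0$ be the free energy with $f=1$ on an open set $O$, and let $O_\eps$ be the set of points of $O$ at distance more than $\eps$ from $\partial O$. Suppose $\eps$ is small, $F_0\le\eps^{-1/2}$ and $C\eps^{1/4}<r<1$. Then $O_\eps\cap\{||v|-1|\ge\frac12\}$ is covered by disjoint closed balls of total radius $r$, such that
\[
N\le CF_0/\logep,\qquad F_0\ge\pi N\Big(\ln\frac r{N\eps}-C\Big),
\]
with universal constants. Here $N=\sum|d_k|$, the sum running over the balls contained in $O_\eps$. Moreover, for any covering by disjoint balls of total radius $r<1$, with centers $z_k$, we have $\|\mu-\hat\mu\|_O\le C\max(r,\eps)(1+F_0)$.

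Apply the first statement in the rescaled variable, where $F_0$ is no larger, with $r=L^{-4}$. Then apply the second in the original variable.
\end{proof}

\begin{lemma}\label{l:lower}
Let $\eps\ll\ell\le K/\hex$ and $F\le KL$, and suppose $\|\mu-\mu_a\|=o(\ell)$ in some frame. Then for small fixed $\sigma>0$, in the rescaled variable,
\begin{equation}\label{e:core}
\liminf\Big(\int_{B_\sigma(a_i)}e_F-\pi L\Big)\ge\pi\ln\sigma+\gamma-C\sigma .
\end{equation}
If $n=1$, then $\liminf(F-\pi L)\ge\pi\ln(2H)+\gamma$, where $H\in(0,\infty]$ is the distance from $a_1$ to $\partial\Pi$.
\end{lemma}

\begin{proof}
We use the following case of the lower bound in \cite{AP}. If $\|J(v)\mp\pi\delta_0\|_{B_\sigma}\to0$, then
\[
\int_{B_\sigma}\frac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4\eps^2}\ge\pi\ln\frac\sigma\eps+\gamma-o(1).
\]
In the rescaled variable $\|b\|_2\le C\ell\sqrt L$. So in the Coulomb gauge of $B_\sigma(a_i)$ we have $\|B\|_2\le C\sigma\ell\sqrt L$ and $\|B\|_4\to0$. As $\|1-|v|^2\|_2\le Ce^{-L}\sqrt L$, it follows that
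\[
\|\nabla v\|_2^2\le\|\nabla_Bv\|_2^2+C\sigma\ell L+o(1)
\]
on this ball, and that $\mu-2J(v)=\curl((1-|v|^2)B)$ tends to zero. With \eqref{e:scales}, this proves \eqref{e:core}.

Now let $n=1$, and let $\zeta\in C_c^\infty(\Pi)$ equal $1$ on $B_\sigma(a_1)$. We have $\int\zeta\mu=\int(\zeta b-\nabla^\perp\zeta\cdot j_B(v))$, and hence
\[
2\pi\le\|\nabla\zeta\|_2\,\|\nabla_Bv\|_{L^2(\Omega_\ell\setminus B_\sigma(a_1))}+o(1).
\]
The infimum of $\|\nabla\zeta\|_2^2$ is the capacity $2\pi/\operatorname{arccosh}(H/\sigma)$. Therefore the lower limit of the energy outside $B_\sigma(a_1)$ is at least $\pi\operatorname{arccosh}(H/\sigma)$. Add \eqref{e:core} and let $\sigma\to0$.
\end{proof}

The first part of the next lemma is a Jacobian estimate of the type in \cite{JSp}, with the sharp constant.

\begin{lemma}\label{l:well}
Fix $q\in(0,1)$.
\begin{enumerate}[(i)]
\item Let $\eps\ll r\le\ell_c$ and $F\le\pi\ln(2r/\eps)+\gamma+o(1)$. Then $\|\mu-2\pi d\delta_z\|=o(r)$ for some $d\in\{0,\pm1\}$ and some $z$ with $\dist(z)\le(1+o(1))r$. In particular $\G\ge F-(\pi+o(1))r/\ell_c$.
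\item For small $\eps$, no configuration has both $F=F_c$ and $\G\le W(q\ell_c)$.
\item If $\eps\ll r\le q\ell_c$, $F\le F_c$ and $\G\le W(r)$, then $F\le\pi\ln(2r/\eps)+\gamma+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Lemma~\ref{l:balls} at scale $r$ gives $\sum|d_k|\le1$. If there is a vortex $z$, and $\dist(z)/r\to H\in(1,\infty]$ along a subsequence, then Lemma~\ref{l:lower} contradicts the bound on $F$. The last assertion follows from \eqref{e:work}.

For (ii), apply (i) with $r=\ell_c$ to get $\G\ge W(\ell_c)-o(1)>W(q\ell_c)$.

For (iii), define $r'\le\ell_c$ by $F=\pi\ln(2r'/\eps)+\gamma$, and suppose $r'\ge r$. By (i), $W(r')\le W(r)+o(1)$. Now $W$ increases on $[r,\ell_c]$, and $W((1+\delta)r)-W(r)\ge\pi(\ln(1+\delta)-q\delta)>0$ for small $\delta$. Hence $r'\le(1+o(1))r$.
\end{proof}

\section{Annihilation Times.}\label{s:ann}

Theorem~\ref{t:main} rests on two propositions. By a \emph{slice} we mean a solution of \eqref{e:GE} at one positive time. The first proposition describes slices that dissipate slowly.

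\begin{proposition}\label{p:slow}
Let $\eps\ll\ell$ and $\ell\hex\to\kappa$. Consider slices such that $F\le KL$, $\ell^2LD\le K$, and $\|\mu-\mu_a\|=o(\ell)$ in some frame, with $n\ge0$.
\begin{enumerate}[(i)]
\item If $n=0$, then $\|1-|u|\|_\infty\to0$.
\item If $X\in C_c^\infty(\Pi;\R^2)$ is constant near each $a_i$, then in the rescaled variable
\[
\int(\partial_\Phi u,X\cdot\nabla_Au)\to-\pi\sum X(a_i)\cdot V_i(a).
\]
\item If $F\le\pi nL+o(L)$, then $\liminf\ell^2LD\ge\pi\sum|V_i(a)|^2$.
\end{enumerate}
\end{proposition}

The second shows that vortices do not return. Set
\[
\Theta=\eps^2(1+F)(D+F+\hex^2),
\]
and call a slice \emph{calm} if $\min|u|\ge1-\delta_0$ and $\Theta\le\Theta_0$. The constants $\delta_0,\Theta_0>0$ depend only on $\Omega$, and are fixed in the proof below.

\begin{proposition}\label{p:calm}
Let $\eps\ll\ell\le K/\hex$ and $\G(0)\le KL$. If the slice at time $t_1$ is calm, then for every $\delta>0$ the solutions relax by time $t_1+\delta\ell^2L$.
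\end{proposition}

We first deduce the theorem and its corollaries, and then prove the propositions.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:law} and Lemma~\ref{l:well}(ii), $F(t)-F_c$ never vanishes. In case (ii), a slice with $|u|\ge\frac12$ would have $\G\ge(1-C\eps\hex)F_c=F_c-o(1)$ by \eqref{e:novortex}. This exceeds $W(\ell_c)$, and so (ii) is proved. We turn to (i), and fix $\delta\in(0,1)$.

\step1 We claim that there is an $M$ such that the following holds for small $\eps$. If $M\eps\le r\le q\ell_c$, then every slice that has $F\le F_c$ and $\G\le W(r)$, and is not calm, satisfies
\begin{equation}\label{e:slope}
D\ge(1-\delta)\frac{\pi}{\ln(r/\eps)}\Big(\frac1r-\frac1{\ell_c}\Big)^2 .
\end{equation}
If not, there are counterexamples with $\eps\to0$, $r/\eps\to\infty$ and $r/\ell_c\to k\le q$. Lemma~\ref{l:well} gives $F\le\pi\ln(r/\eps)+C$, and since \eqref{e:slope} fails, $\Theta\to0$. The same lemma gives $\|\mu-2\pi d\delta_z\|=o(r)$, and we may assume $\dist(z)/r\to H\le1$.

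If $dH=0$, then Proposition~\ref{p:slow}(i) at scale $r$ shows that the slices are eventually calm, a contradiction. Otherwise use the frame centered at the boundary point closest to $z$. Then $V_1=(d\kappa\lambda(x_0)-1/H)e_2$ and $\kappa\lambda(x_0)\le k$, so $|V_1|\ge1-k$. Now Proposition~\ref{p:slow}(iii) yields \eqref{e:slope}, again a contradiction.

\step2 Consider the solution before any calm slice occurs. While $\G\ge W(M\eps)$, define $r(t)\in[M\eps,\ell]$ by $W(r(t))=\G(t)$. Since $W'(r)\dot r=-D$, inequality \eqref{e:slope} gives
\[
\dot r\le-\frac{1-\delta}L\Big(\frac1r-\frac1{\ell_c}\Big).
\]
This stage therefore lasts at most $T(\ell)/(1-\delta)$. Afterwards \eqref{e:slope} with $r=M\eps$ gives $D\ge c_M\eps^{-2}$. At that point $\G\le W(M\eps)\le C_M$, while always $\G\ge-\pi-o(1)$ by Lemma~\ref{l:well}(i). So a calm slice occurs within a further time $O(\eps^2)$. Since $T(\ell)\ge\ell^2L/2\gg\eps^2$ and $\delta$ is arbitrary, Proposition~\ref{p:calm} finishes the proof.
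\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:IS}]
In the Coulomb gauge, $G_\eps\le C\hex^2$ implies $\|\nabla u\|_2+\|B\|_2\le C\hex$ and $\|1-|v|^2\|_2\le C\eps\hex$. Also $\mu=\curl(f^{-2}(iu,\nabla u)+(1-|v|^2)B)$. Together with \eqref{e:Mest}, this gives
\begin{equation}\label{e:compare}
\|\mu-2J(u)\|\le C\eps\hex^2,\qquad|G_\eps(f,Q)-G_m|\le C\eps^2\hex^4 .
\end{equation}
Hence $\G(0)\le W(\ell)$ for some $\ell=(\frac12+o(1))e^{(C_0-\gamma)/\pi}\eps^\alpha$. Moreover $\int\xi\mu(0)=o(\logep)$, so \eqref{e:split} gives $F(0)\le(\pi(1-\alpha)+o(1))\logep$. This is less than $F_c=(\pi+o(1))\logep$, and Theorem~\ref{t:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:barrier}]
The stated value is $W(\ell_c)+o(1)$. A path from $(f,Q)$ on which $\G\le W(q\ell_c)$ stays in $\{F<F_c\}$ by Lemma~\ref{l:well}(ii). It therefore stays in the basin, by Theorem~\ref{t:main}(i). Letting $q\to1$ gives the lower bound.

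For the upper bound, take the configurations of Lemma~\ref{l:test} with $\ell_c/2\le r\le2\ell_c$. They form a path on which $\G\le W(\ell_c)+o(1)$. The end $r=2\ell_c$ lies outside the basin, by Theorem~\ref{t:main}(ii). From the end $r=\ell_c/2$, follow the flow until $F\le1$ and $|u|\ge\frac12$. Then write $v=|v|e^{i\theta}$, and replace $(v,B)$ by $((1-\tau+\tau|v|)e^{i\tau\theta},\tau B)$ for $0\le\tau\le1$. This reaches $(f,Q)$, with $\G\le C$ along the way.
\end{proof}

Both remaining proofs use the following facts about a slice. Put $g=\partial_\Phi u$ and
\[
\tj=j+\nabla^\perp\xi=f^2j_B(v)+(1-|v|^2)\nabla^\perp\xi .
\]
By \eqref{e:GE}, $\nabla\cdot\tj=(iu,g)$ and $\nabla^\perp b=E-\tj$ in $\Omega$, while $\tj\cdot\nu=b=0$ on $\partial\Omega$. Let $\nabla\phi$ be the gradient part in the Helmholtz decomposition of $\tj$. Elliptic regularity and the inequality $\|w\|_4^2\le C\|w\|_2\|w\|_{H^1}$ give
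\begin{equation}\label{e:hodge}
\begin{gathered}
\|\tj-j_B(v)\|_2\le C\eps\hex\sqrt F,\qquad\|b\|_{H^1}\le C(\sqrt D+\sqrt F),\\
\|\nabla^2\phi\|_2\le C\sqrt D,\qquad\|\nabla\phi\|_4^2\le C\sqrt{FD}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:slow}]
We pass to subsequences freely. We work in the rescaled variable unless stated otherwise, and intersect all balls with $\Omega_\ell$. Let $U$ be the potential energy density of $u$, and $e=\frac12|\nabla_Au|^2+U$.

\step1 We collect some bounds. In the original variables, \eqref{e:Mest} gives the pointwise estimate $|\sqrt e-\sqrt{e_F}|\le C(|\nabla f|+\hex)$. So on any rescaled ball of fixed radius,
\begin{equation}\label{e:eeF}
\|\sqrt e-\sqrt{e_F}\|_2\le C,\qquad\text{and hence}\qquad\int e\le CL .
\end{equation}
In the original variables we also have $\|h\|_8\le C/\ell$, by \eqref{e:hodge} and \eqref{e:scales}. On the same rescaled balls, therefore,
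\begin{equation}\label{e:gh}
\|g\|_2\le CL^{-1/2},\qquad\|h\|_2\le C\ell^{3/4}=o(L^{-1/2}).
\end{equation}

\step2 We show that $j\to j_0=\nabla^\perp\Psi$ in $L^1$ on bounded sets, where
\[
\Psi(y)=\sum d_i\big(\ln|y-a_i|-\ln|y-\bar a_i|\big)-\kappa\nabla\xi_m(x_0)\cdot y .
\]
The image terms are omitted if $\Pi=\R^2$. In the original variables write $\tj=\nabla\phi+\sum_{k=1}^4\nabla^\perp\psi_k$, where the $\psi_k$ vanish on $\partial\Omega$ and have Laplacians $\mu_a$, $\mu-\mu_a$, $-b$ and $\curl(\tj-j_B(v))$ respectively. Rescaling multiplies the $L^p$ norm of a current by $\ell^{1-2/p}$.

The term $\nabla^\perp\psi_1$ converges to the logarithmic part of $j_0$, as one sees by expressing the Green function through a Riemann map. The term $-\nabla^\perp\xi$ in $j$ converges to the constant part, by \eqref{e:Mest}.

For $\psi_2$, note that $\|\mu\|_1\le CF$, and use the interpolation inequality $\|m\|_{(C_0^{0,1/2})^*}^2\le C\|m\|\,|m|(\Omega)$ from \cite{JS02}. Apply it to $\mu-\hat\mu$ and to $\hat\mu-\mu_a$, with $\hat\mu$ from Lemma~\ref{l:balls}. Both have norm $o(\ell^{1/2})$ in $(C_0^{0,1/2})^*$. Since $W_0^{1,4}\subset C_0^{0,1/2}$, we get $\|\nabla\psi_2\|_{4/3}=o(\ell^{1/2})$. Next, $\|\nabla\psi_3\|_8\le C\sqrt L$ and $\|\nabla\psi_4\|_2=o(1)$. All three terms thus vanish after rescaling.

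Finally, by \eqref{e:hodge}, the rescaled $\nabla\phi$ is bounded in $L^4(\Omega_\ell)$ and its gradient tends to zero in $L^2$. Its local limit is a constant that belongs to $L^4(\Pi)$, and so is zero.

\step3 We localize the set $Z=\{|u|\le1-\delta\}$, for fixed $\delta\in(0,\frac12)$, by the counting argument of \cite{BR}. Let $S_{kl}=(\partial_k^Au,\partial_l^Au)-e\,\delta_{kl}$. Its trace is $-2U$, and \eqref{e:GE} gives $|\nabla\cdot S-(g,\nabla_Au)|\le|h||\nabla_Au|$. Let $X$ be tangent to $\partial\Omega_\ell$ and supported in a ball of fixed radius. Then Step~1 gives
\begin{equation}\label{e:stress}
\int S:\nabla X=-\int(g,X\cdot\nabla_Au)+o(\|X\|_\infty)=O(\|X\|_\infty).
\end{equation}
It follows that if $r\le1$, and the distance from $y$ to $\partial\Omega_\ell$ is not in $(r/4,2r)$, then
\begin{equation}\label{e:poho}
\int_{B_{r/2}(y)}U\le C\int_{B_{3r}(y)\setminus B_{r/2}(y)}e+Cr .
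\end{equation}
Indeed, if the distance is at least $2r$, take for $X$ the dilation field centered at $y$, cut off between the radii $r$ and $2r$. Otherwise move the origin to the closest boundary point, and write the boundary as a graph $y_2=\varphi(y_1)$ with $\varphi(0)=\varphi'(0)=0$. Cut off the tangent field $(y_1,\,y_2-\varphi+y_1\varphi')$ in the same way. Its gradient is $I+O(\ell r)$, and the resulting error is $O(\ell rL)=O(r)$.

In the Coulomb gauge and the original variables we have $\|A\|_\infty\le C/\ell$, $\partial_\nu u=0$ and $\eps\|g\|_2\le1$. Local $H^2$ estimates for the first equation in \eqref{e:GE} then show that $u$ is uniformly H\"older continuous on the scale $\eps$. Hence, for $y\in Z$ and $r\ge2e^{-L}$, the left side of \eqref{e:poho} is at least some $c_\delta>0$.

Sum \eqref{e:poho} over the dyadic $r\in[2e^{-L},e^{-L/2}]$, of which only boundedly many are excluded. We find that the ball of radius $3e^{-L/2}$ around any $y\in Z$ carries energy at least $c_\delta'L$. By \eqref{e:eeF}, along a subsequence $Z$ accumulates only on a locally finite set $\Sigma\subset\overline\Pi$.

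\step4 We show that away from $\Sigma\cup\{a_i\}$, locally in $L^1$ and up to the boundary,
\begin{equation}\label{e:strong}
e\to\tfrac12|j_0|^2,\qquad S\to S_0=j_0\otimes j_0-\tfrac12|j_0|^2I .
\end{equation}
Work in a small ball whose closure avoids these points, and which is either inside $\Pi$ or centered on $\partial\Pi$. There $\rho=|u|\ge\frac12$. The field $P=j/\rho^2$ satisfies $\curl P=-h$, and $\|P-j\|_1\le Ce^{-L}L$. So we can write
\[
P=j_0+\nabla\vartheta+Y,\qquad\|Y\|_2\to0,
\]
with $\vartheta$ of mean zero. By Step~2, $\|\nabla\vartheta\|_1\to0$, and so $\|\vartheta\|_2\to0$ by Sobolev's inequality.

Let $\chi$ be a cutoff for the ball, and test $\nabla\cdot(\rho^2P)=(iu,g)$ with $\chi^2\vartheta$. There is no boundary term, and we obtain
\[
\int\chi^2\rho^2|\nabla\vartheta|^2\le o(1)\big(1+\|\chi\nabla\vartheta\|_2\big).
\]
Thus $\chi(P-j_0)\to0$ in $L^2$. Next test
\[
-\Delta\rho+\rho|P|^2=e^{2L}\rho(1-\rho^2)-(g,u/\rho)
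\]
with $\chi^2(1-\rho)$. Since $\|1-\rho\|_2\|\nabla\rho\|_2\le Ce^{-L}L$, we get
\[
\int\chi^2(|\nabla\rho|^2+U)\le C\int\chi^2(1-\rho)|P|^2+o(1).
\]
The right side tends to zero, because $\chi^2|P|^2$ converges in $L^1$ and $\rho\to1$ in measure. This proves \eqref{e:strong}.

\step5 If some $y\in\Sigma$ were not one of the $a_i$, then \eqref{e:poho} and \eqref{e:strong} would give $c_\delta\le Cr^2+Cr$ for all small $r$. Hence $\Sigma\subset\{a_i\}$. When $n=0$, any sequence of points of $Z$ stays bounded in a suitable frame along a subsequence. So $Z$ is eventually empty, which proves (i).

For (ii), equations \eqref{e:stress} and \eqref{e:strong} show that the limit is $-\int S_0:\nabla X$. The tensor $S_0$ is divergence free away from the $a_i$. The limit therefore equals the sum over $i$ of $X(a_i)$ dotted with the outward flux of $S_0$ through a small circle around $a_i$. Writing $\Psi=d_i\ln|y-a_i|+R_i$, this flux is $-2\pi d_i\nabla R_i(a_i)=-\pi V_i(a)$.

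For (iii), take cutoffs $0\le\chi_i\le1$ with disjoint supports, equal to $1$ near $a_i$. Rotate the axes so that $V_i$ is parallel to $e_1$, and use \eqref{e:stress} with $X=\chi_i(y_1,-y_2)$. This gives $\int\chi_i(|\partial_1^Au|^2-|\partial_2^Au|^2)=O(1)$. By \eqref{e:core}, \eqref{e:eeF} and the bound on $F$, we have $\int\chi_ie\le\pi L+o(L)$. Consequently
\[
\int\chi_i^2|V_i\cdot\nabla_Au|^2\le(\pi|V_i|^2+o(1))L .
\]
Now apply (ii) with $X=\sum\chi_iV_i$, the Cauchy-Schwarz inequality, and $\|g\|_2^2\le\ell^2D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:calm}]
We use the original variables. Suppose for the moment that $\rho=|u|\ge1-2\delta_0$ and $\Theta\le5\Theta_0\le1$. Write $u=\rho e^{i\theta}$, $P=\nabla\theta-A$, $P'=P+Q$ and $\omega=\partial_t\theta-\Phi$. Then \eqref{e:GE} becomes
\begin{equation}\label{e:polar}
\begin{gathered}
\dot\rho=\Delta\rho-\rho|P|^2+\eps^{-2}\rho(1-\rho^2),\qquad\rho^2\omega=\nabla\cdot(\rho^2P),\\
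E=\nabla^\perp h+\rho^2P,\qquad\dot P=\nabla\omega-E,\qquad\dot h=\curl E,
\end{gathered}
\end{equation}
and $D=\int(\dot\rho^2+\rho^2\omega^2+|E|^2)$.

\step1 We claim that
\begin{equation}\label{e:L4}
\eps\|P'\|_4^2+\|1-\rho\|_\infty\le C\sqrt\Theta .
\end{equation}
We have $\curl P'=-b$ and $P'=\tj+(1-\rho^2)P'-(f^2-\rho^2)Q$. The Helmholtz projection is bounded on $L^4$, and $\|f^2-\rho^2\|_4^4\le C\eps^2F$. So \eqref{e:hodge} gives
\[
\|P'\|_4\le C\big(\sqrt F+(FD)^{1/4}+\delta_0\|P'\|_4+\hex(\eps^2F)^{1/4}\big).
\]
For small $\delta_0$ the third term can be absorbed, which bounds $\eps\|P'\|_4^2$ as claimed. The function $w=1-\rho\ge0$ satisfies $\partial_\nu w=0$ and
\[
-\Delta w+\eps^{-2}w\le|\dot\rho|+2|P'|^2+2|Q|^2 .
\]
The Neumann resolvent $(-\Delta+\eps^{-2})^{-1}$ preserves positivity. It has norm $\eps^2$ on $L^\infty$, and norm at most $C\eps$ from $L^2$ to $L^\infty$ by Agmon's inequality. This proves \eqref{e:L4}.

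\step2 We claim that $\dot D\le0$. Differentiating \eqref{e:polar} in time and integrating by parts gives
\begin{multline*}
-\frac{\dot D}2=\int|\nabla\dot\rho|^2+\Big(|P|^2+\frac{3\rho^2-1}{\eps^2}\Big)\dot\rho^2+\rho^2|\dot P|^2+|\curl E|^2\\
+\int4\rho\dot\rho\,P\cdot\dot P+\rho\dot\rho\,\omega^2 .
\end{multline*}
The first integral is at least $N/2$, where $N=\int(|\nabla\dot\rho|^2+\eps^{-2}\dot\rho^2+|\dot P|^2)$. Since $\nabla\cdot E=\rho^2\omega$ and $E\cdot\nu=0$,
\[
\int|\dot P|^2=\int\big(|\nabla\omega|^2+|E|^2+2\rho^2\omega^2\big).
\]
Hence $\|\omega\|_4^2\le C\sqrt{DN}$. Also $\|\dot\rho\|_2^2\le\eps^2N$ and $\|\dot\rho\|_4^2\le C\eps N$. Using $P=P'-Q$, we bound the second integral by
\[
C\big(\eps\hex+\eps^{1/2}\|P'\|_4+\eps\sqrt D\big)N\le C\Theta^{1/4}N .
\]
The claim follows if $\Theta_0$ is small.

\step3 We claim that $F\le CD$. With $\sigma=|v|$, formula \eqref{e:split} reads
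\[
\G=\int\frac{f^2}2\big(|\nabla\sigma|^2+\sigma^2|P'|^2\big)+\frac{f^4(1-\sigma^2)^2}{4\eps^2}+\frac{|\curl P'|^2}2+(1-\sigma^2)\nabla^\perp\xi\cdot P' .
\]
Differentiate this functional of $(\sigma,P')$ in the direction $(\sigma-1,P')$. Since $\sigma$ is close to $1$, the first three terms contribute at least $cF$, and the last contributes $O(\eps\hex F)$. On the other hand, by \eqref{e:polar} the same derivative equals $\int(E\cdot P'-\dot\rho(\rho-f))$, which is at most $C\sqrt{DF}$. This proves the claim.

\step4 Starting from time $t_1$, as long as the provisional assumptions hold, $D$ does not increase. Also $F\le2F(t_1)$, by \eqref{e:law} and \eqref{e:novortex}. So $\Theta\le4\Theta_0$, and \eqref{e:L4} gives $\rho\ge1-\delta_0$ if $\Theta_0$ is small. By continuity the assumptions hold for all $t\ge t_1$.

Step~3 and \eqref{e:novortex} now give $F/2\le\G$ and $\dot\G\le-c\G$. For $t\ge t_1+\delta\ell^2L$, the monotonicity of $D$ gives $D(t)\le\G(t_1)/(t-t_1)\le K/(\delta\ell^2)$. Hence $\Theta\le C_\delta Le^{-2L}\to0$ at these times, and \eqref{e:L4} completes the proof.
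\end{proof}

\section{Dynamics of Boundary Vortices and Dipoles.}\label{s:dyn}

In this section $t=s\ell^2L$ and $\DD(s)=\ell^2LD$, so that $d\G/ds=-\DD$.

\begin{proof}[Proof of Theorem~\ref{t:ODE}]
Choose a small $\sigma>0$ such that, for $s\le s_0$, the points $a_i(s)$ are more than $4\sigma$ from each other and from $\partial\Pi$. Let $s_\eps$ be the first time at which $\|\mu-\mu_{a(s)}\|=\sigma\ell$, or $s_0$ if that is earlier. The estimates below are uniform on $[0,s_\eps]$, because the earlier results apply along any sequence of times.

\step1 On $[0,s_\eps]$ we have $\|\mu\|\le C\ell$, and so $F\le\pi nL+C$ by \eqref{e:work}. The measure $\hat\mu$ of Lemma~\ref{l:balls} then has $\sum|d_k|\le n$. Test it, in the rescaled variable, with $(\sigma-|y-a_i(s)|)_+$. We see that it has exactly one atom, of degree $d_i$, within $\sigma/6$ of each $a_i(s)$, and no others. In particular $u$ has a zero if $s>0$.

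Let $\chi\in C_c^\infty(B_\sigma)$ equal $1$ on $B_{\sigma/2}$, and set
\[
\eta_i(y,s)=\chi(y-a_i(s))\,y,\qquad z_i(s)=\frac1{2\pi d_i}\int\eta_i\,\mu .
\]
Then $z$ is continuous, and $\|\mu-\mu_{z(s)}\|=o(\ell)$. By \eqref{e:core} and \eqref{e:eeF},
\begin{equation}\label{e:conc}
\int_0^{s_\eps}\DD\,ds\le C,\qquad\text{and}\qquad\frac eL-\pi\sum\delta_{z_i(s)}\rightharpoonup0\ \text{ locally}.
\end{equation}

\step2 In the original variables, \eqref{e:GE} gives $\partial_te=\nabla\cdot(g,\nabla_Au)-|g|^2-E\cdot j$. After rescaling,
\[
\frac d{ds}\int\eta_i\frac eL=\int\partial_s\eta_i\frac eL-\mathcal F_i+O\Big(\frac\DD L+\ell\sqrt\DD\Big),\qquad\mathcal F_i=\int\sum_k\partial_k\eta_i\,(g,\partial_k^Au).
\]
The function $\partial_s\eta_i$ vanishes near the points $z_k$. So \eqref{e:conc} yields
\[
\pi z_i(s)=\pi a_i^0-\int_0^s\mathcal F_i+o(1).
\]
For each fixed $K$, Proposition~\ref{p:slow}(ii) shows that $\mathcal F_i+\pi V_i(z)\to0$ uniformly on $\{\DD\le K\}$. Also $|\mathcal F_i|\le C\sqrt\DD$ at all times. By \eqref{e:conc}, the integral of $|\mathcal F_i|+|V_i(z)|$ over $\{\DD>K\}$ is at most $CK^{-1/2}$. Letting $K\to\infty$, we obtain
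\[
z_i(s)=a_i^0+\int_0^sV_i(z)+o(1).
\]
Gronwall's lemma gives $z-a\to0$ uniformly on $[0,s_\eps]$. Hence $s_\eps=s_0$ for small $\eps$, and the theorem follows.
\end{proof}

Proposition~\ref{p:slow}(iii) and Fatou's lemma now show that, for each $s<s_*$,
\begin{equation}\label{e:drop}
\G(s\ell^2L)\le\G(0)-\pi\int_0^s\sum|\dot a_i|^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:life}(i)]
Here $a_1=H(s)e_2$ with $\dot H=k-1/H$. The integral in \eqref{e:drop} equals $k(H-1)-\ln H$.

Let $k<1$, so that $H\to0$ as $s\to s_*$. By \eqref{e:drop} and \eqref{e:work}, at time $s$ both $\G$ and $F$ are at most $\pi L+\pi\ln H(s)+C$ for small $\eps$, with $C$ independent of $s$. For $s$ close to $s_*$, Theorem~\ref{t:main}(i) therefore applies from that time on, with $C'H(s)\ell$ in place of $\ell$. The additional time it requires is $O(H(s)^2\ell^2L)$, which gives the result.

Let $k>1$. Then $H\to\infty$, and $\ell$ is comparable to $\ell_c$. For a large fixed $s$, \eqref{e:drop} gives $\G\le W(\ell_c/2)$, and Lemma~\ref{l:lower} gives $F>F_c$. Theorem~\ref{t:main}(ii) covers all later times, and Theorem~\ref{t:ODE} the earlier ones.
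\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:life}(ii)]
Take $d_1=1$. The separation $w=a_1-a_2$ solves
\[
\dot w=-4\nabla_w\big(\ln|w|+\kappa\nabla\xi_m(x_0)\cdot w\big),
\]
and $a_1+a_2$ is constant. This gives the value of $s_*$ when $\kappa=0$. In general $s_*<\infty$ forces $w\to0$, and then the integral in \eqref{e:drop} diverges as $s\to s_*$.

A dipole has energy above the barrier, so we must show that this energy is not used to create a vortex at the boundary. Fix a small $\varrho<\dist(x_0)/4$, and let $O=\{\dist<2\varrho\}$. Fix a cutoff $0\le\chi\le1$ equal to $1$ on $O$ and to $0$ near $x_0$, and put $F_\chi=\int\chi(e_F+b^2/2)$.

Given a small $\eta>0$, choose $s\in(s_*-\eta,s_*)$ so that at $t_0=s\ell^2L$, for small $\eps$,
\[
\|\mu\|\le\ell/2,\qquad\G\le2\pi\ln(\eta\ell/\eps).
\]
By \eqref{e:core}, at this time $F_\chi=o(L)$ and $\G=(2\pi+o(1))L$. Define $r(t)\le\eta\ell$ by $\G(t)=2\pi\ln(r(t)/\eps)$. Let $[t_0,t_1)$ be the maximal interval on which no slice is calm and
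\begin{equation}\label{e:boot}
\|\mu\|<\ell,\qquad F_\chi<L/2,\qquad\ln(r/\eps)>L/3 .
\end{equation}
On this interval $F\le2\pi\ln(r/\eps)+C$. The constants below do not depend on $\eta$.

\step1 We claim that $\|\mu\|\le Cr$. Lemma~\ref{l:balls} at scale $r$ gives a measure $\hat\mu$ with $\sum|d_k|\le2$ and $\|\mu-\hat\mu\|=o(r)$. Since $L/2<\pi L/3$, the same lemma on $O$ gives $\|\mu\|_O=o(r)$.

Suppose all atoms of $\hat\mu$ lie within $\varrho$ of $\partial\Omega$. Truncating test functions at $\pm(2\varrho-\dist)_+$ shows that $\|\hat\mu\|\le\|\hat\mu\|_O=o(r)$. Otherwise, the bound $\|\hat\mu\|\le2\ell$ forces $\hat\mu$ to be a dipole far from $\partial\Omega$, with separation $r'\le\ell$. If $r'\ge r$, then \eqref{e:core} at scale $r'$ gives $F\ge2\pi\ln(r'/\eps)-C$. So $r'\le Cr$, and the claim follows.

\step2 We claim that $D\ge c_0/(r^2L)$ for some $c_0>0$, provided $\eta$ and $\eps$ are small. If not, there are slices as above that violate this inequality, with $\eps,\eta,c_0\to0$. The scale $\ell'=r\min(\eta^{-1},c_0^{-1/2})$ satisfies $r\ll\ell'\le\ell$. By Step~1, Proposition~\ref{p:slow}(i) applies at this scale, and so $|u|\to1$ uniformly. Also $\Theta\to0$, because $\eps/r\le e^{-L/3}$. The slices are thus eventually calm, a contradiction.

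Since $2\pi\dot r=-rD$, integrating in $r$ gives
\begin{equation}\label{e:length}
t_1-t_0\le C\eta^2\ell^2L,\qquad\int_{t_0}^{t_1}\sqrt D\,dt\le C\eta\ell\sqrt L .
\end{equation}

\step3 In terms of $(v,B)$, the system \eqref{e:GE} reads
\begin{align*}
f^2\partial_\Phi v&=\nabla_B\cdot(f^2\nabla_Bv)+\eps^{-2}f^4v(1-|v|^2)-2i\nabla^\perp\xi\cdot\nabla_Bv,\\
E&=\nabla^\perp b+f^2j_B(v)+(1-|v|^2)\nabla^\perp\xi ,
\end{align*}
with $\nu\cdot\nabla_Bv=b=0$ on $\partial\Omega$. This is the gradient flow of $F$, perturbed by the two terms containing $\xi$. These have $L^2$ norm at most $C\hex\sqrt F$. The terms containing $\nabla\chi$ in the local energy identity are $O(\sqrt{FD})$, and so $\dot F_\chi\le C\hex\sqrt{FD}$. By \eqref{e:length}, $F_\chi\le(C\eta+o(1))L$ on $[t_0,t_1]$.

For small $\eta$, Steps~1 and~3 show that the first two inequalities in \eqref{e:boot} remain strict at $t_1$. There are then two possibilities. If calm slices occur at or arbitrarily close to $t_1$, we apply Proposition~\ref{p:calm}. Otherwise $\G(t_1)=\frac23\pi L$ and $F(t_1)\le\frac23\pi L+C$. In that case Theorem~\ref{t:main}(i), with $\ell e^{-L/4}$ in place of $\ell$, gives relaxation after a further time $o(\ell^2L)$. Since $\eta$ is arbitrary, the proof is complete.
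\end{proof}

\appendix
\section{The Meissner Solution and Boundary Vortices.}\label{s:app}

\begin{lemma}\label{l:Meissner}
If $\eps\hex$ is small, there are smooth functions $0<f\le1$ and $\xi$ that satisfy \eqref{e:Mest} and
\begin{equation}\label{e:Meq}
-\Delta f+f^{-3}|\nabla\xi|^2=\eps^{-2}f(1-f^2),\qquad-\nabla\cdot(f^{-2}\nabla\xi)+\xi+\hex=0,
\end{equation}
with $\partial_\nu f=\xi=0$ on $\partial\Omega$. The pair $(f,f^{-2}\nabla^\perp\xi)$ is a stationary solution of \eqref{e:GE}.
\end{lemma}

\begin{proof}
Let $w$ be small in the Banach algebra $W^{1,4}(\Omega)$. By the implicit function theorem, the Dirichlet problem $-\nabla\cdot((1-w)^{-2}\nabla\eta)+\eta+1=0$ has a solution $\eta(w)\in W^{2,4}$ that depends smoothly on $w$, with $\eta(0)=\xi_m$. With $f=1-w$ and $\xi=\hex\eta(w)$, the first equation becomes
\[
w=(2-\eps^2\Delta)^{-1}\big[\eps^2\hex^2(1-w)^{-3}|\nabla\eta(w)|^2+3w^2-w^3\big].
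\]
This Neumann resolvent is bounded uniformly in $\eps$ on $L^4$ and on the domain of $\Delta$ in $L^4$. By interpolation it is uniformly bounded on $W^{1,4}$. So the right side is a contraction on a ball of radius $C\eps^2\hex^2$ in $W^{1,4}$. Smoothness follows from elliptic regularity, and $f\le1$ from the maximum principle. The last assertion is checked by substitution.
\end{proof}

\begin{lemma}\label{l:test}
Let $x_0\in\partial\Omega$, $\eps\ll r\le K\ell_c$ and $z=x_0-r\nu(x_0)$. There are initial data, depending continuously on $r$, such that
\[
F=\pi\ln(2r/\eps)+\gamma+o(1),\qquad\|\mu-2\pi\delta_z\|=o(r).
\]
If $\lambda(x_0)=\lambda_*$, then $\G=W(r)+o(1)$.
\end{lemma}

\begin{proof}
Let $\Psi$ map $\Omega$ conformally onto the unit disk, with $\Psi(z)=0$ and $\Psi'(z)=1/R>0$. Since $\partial\Omega$ is smooth, $R=(2+o(1))r$. Let $w_N$ be a minimizer for $I_N$, extended by $x/|x|$ outside $B_N$; then $|w_N|\le1$. Put $v=w_N(R\Psi/\eps)$ and $B=0$.

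The Dirichlet integral is conformally invariant. For fixed $N$, we have $R\Psi'\to1$ uniformly on the set $\{R|\Psi|\le N\eps\}$, and this set contains the supports of $\mu$ and of $1-|v|^2$. Hence
\[
F=I_N+\pi\ln\frac R{N\eps}+o(1),\qquad\|\mu-2\pi\delta_z\|\le C_N\eps .
\]
Let $N\to\infty$ slowly. The formula for $\G$ follows from \eqref{e:split} and \eqref{e:Mest}.
\end{proof}

\end{document}
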